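\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\dotleq}{\mathrel{\dot\leq}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}
\title{The Diversity-Multiplexing Tradeoff of $K$-User Fading Interference Channels without Transmit CSI}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the symmetric $K$-user single-antenna Rayleigh fading interference channel in which the fading is constant over a codeword and known only at the receivers. Direct and cross links have average strengths $\mathrm{SNR}$ and $\mathrm{SNR}^{\alpha}$. For every $K\ge3$ we determine the optimal diversity-multiplexing tradeoff (DMT) for all rate tuples when $\alpha\ge1$, and for equal rates when $2/3\le\alpha<1$. For $\alpha<2/3$ we determine the equal-rate DMT except on one interval of diversity gains, of length at most $\alpha/(K+2)$, where our bounds on the multiplexing rate differ by less than $\alpha/(K(K+2))$. The optimal schemes are joint decoding and Han--Kobayashi coding with at most two power splits. The converse covers arbitrary codes of any fixed block length. Its main step shows that, to leading order, weakening one link cannot increase the average entropy of the received signal. We deduce this from the Kakeya maximal inequality, which follows in all dimensions from the recently announced proof of the local smoothing conjecture.
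\end{abstract}

\section{Introduction}
In a $K$-user interference channel (IC), $K$ transmitter--receiver pairs share a medium, and each receiver wants only the message of its own transmitter. When the fading is slow and the transmitters have no channel state information (CSI), the standard high-SNR measure of performance is the diversity-multiplexing tradeoff (DMT) of Zheng and Tse \cite{ZT}. For $K=2$, Akuiyibo and L\'ev\^eque \cite{AL} obtained an outer bound from the work of Etkin, Tse, and Wang \cite{ETW}. Ak\c{c}aba and B\"olcskei \cite{AB} analyzed joint decoding and Han--Kobayashi (HK) coding \cite{HK} with a fixed power split, and addressed their optimality for interference levels $\alpha\ge2/3$. Raja and Viswanath \cite{RV} showed that multilevel superposition is DMT-optimal for two users at every interference level. Two-user channels with several antennas are treated in \cite{KV}.

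For $K\ge3$ a new difficulty appears. Several interferers may align at a receiver, and a converse must show that they cannot do so profitably. With transmit CSI they can \cite{CJ,SJJ}. They can even when the transmitters know only that the channel is one of finitely many states, and Gou, Jafar, and Wang \cite{GJW} asked what happens for a continuum of states. The aligned image sets method of Davoodi and Jafar \cite{DJ1} limits alignment under channel uncertainty, and it gives the generalized degrees of freedom of the symmetric $K$-user IC \cite{DJ2}. However, it needs the coefficients at different times to have a bounded joint density, which excludes a channel that is constant over the codeword. The restriction matters, since longer coherence does increase the degrees of freedom of some networks \cite{DJ3}. To our knowledge, the DMT for $K\ge3$ has been known only where a two-user bound is tight, and at $\alpha=1$, where the problem reduces to the multiple access channel \cite{TVZ}.

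This paper makes the following contributions.
\begin{itemize}
\item For $\alpha\ge1$ and arbitrary multiplexing rates, we find the DMT and show that joint decoding achieves it (Theorem~\ref{th:strong}). The users decouple at all rates if and only if $\alpha\ge K$.
\item For $\alpha<1$, $K\ge3$, and equal rates, we give the DMT in closed form (Theorem~\ref{th:weak}). The result is complete for $\alpha\ge2/3$. For $\alpha<2/3$ it leaves one short interval of diversity gains open. As the diversity gain tends to zero we obtain the curve of \cite{DJ2}, now for a channel that is constant over the codeword.
\item We replace aligned image sets by an inequality that needs only one random coefficient per link and codeword (Lemma~\ref{le:generic}).
\end{itemize}
The last item uses the Kakeya maximal inequality, stated as Theorem~\ref{th:kakeya}. Its proof in all dimensions rests on a 2026 manuscript \cite{OAI}; Section~\ref{sec:kakeya} explains exactly how we depend on it. Apart from this input and textbook facts, the paper is self-contained.

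\subsubsection*{Notation}
We write $\rho$ for the SNR and set $L=K-1$. Logarithms have base $2$, and $(a)^+=\max(a,0)$. The relation $f\dotleq\rho^{b}$ means $\limsup_{\rho\to\infty}\log f/\log\rho\le b$, and $f\doteq\rho^b$ means that the limit equals $b$. The relation $A\preceq B$ means $A\le B+o(1)$ as $\rho\to\infty$. For a real vector, $\fl{\cdot}$ is the coordinatewise floor. We identify $\mathbb C^N$ with $\mathbb R^{2N}$.

\subsubsection*{System model}
Fix $\alpha>0$. Over a block of length $N$, receiver $i$ observes
\begin{equation}
\mathbf y_i=\rho^{1/2}h_{ii}\bx_i+\rho^{\alpha/2}\sum_{j\ne i}h_{ji}\bx_j+\mathbf z_i,\qquad i=1,\dots,K .
\end{equation}
The $h_{ji}$ are independent $\CN(0,1)$ variables, constant over the block, and $\mathbf z_i\sim\CN(\mathbf 0,\mathbf I_N)$. Receiver $i$ knows $h_{1i},\dots,h_{Ki}$. The transmitters know only $\rho$, $\alpha$, and the statistics. The messages are independent and uniform. Transmitter $j$ has $\doteq\rho^{Nr_j}$ messages, where $r_j>0$, and maps each to a codeword with $\|\bx_j\|^2\le N$.

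\subsubsection*{Performance metric}
Let $P(E)$ be the largest of the $K$ error probabilities, each averaged over the fading. A diversity gain $d$ is \emph{achievable} at $\br=(r_1,\dots,r_K)$ if, for some $N$, a family of codes of length $N$ has $P(E)\dotleq\rho^{-d}$. As in \cite{ZT,AB}, the block length is arbitrary but does not depend on $\rho$. Let $d^*(\br)$ be the supremum of the achievable $d$. Let $r^*(d)$ be the supremum of the $r$ such that $d$ is achievable at $(r,\dots,r)$.

\section{Achievable DMT for Joint Decoding}
All our schemes come from one random ensemble. Each transmitter sends the sum of a public and a private codeword, taken from independent codebooks. Either codebook may be absent. Put $\kappa=(\log\rho)^{-2}$. All entries are independent. Public entries are $\CN(0,\kappa)$, and private entries in time slot $n$ are $\CN(0,\kappa\rho^{\tau_n-\alpha})$. The numbers $\tau_n\in[0,\alpha]$ are the same for all users.

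Receiver $i$ searches jointly over its own codewords and the public codewords of the other users. It treats the other private codewords as Gaussian noise and outputs only its own message.

A \emph{state} of receiver $i$ consists of nonnegative numbers $u$ and $v_j$, $j\ne i$, which stand for $|h_{ii}|^2\approx\rho^{-u}$ and $|h_{ji}|^2\approx\rho^{-v_j}$. Its \emph{cost} is $u+\sum_jv_j$. In slot $n$ we assign the following \emph{levels}:
\[
\text{own public: }1-u,\qquad \text{own private: }1-u-\alpha+\tau_n,\qquad \text{public of user }j\text{: }\alpha-v_j .
\]
The \emph{floor} is $\varphi_n=(\tau_n-\min_jv_j)^+$, or $0$ if there are no private codewords. An \emph{error pattern} $\cD$ is a set of the codebooks being searched that contains at least one codebook of user $i$. Let $r(\cD)$ be the sum of their multiplexing rates, and let $\ell_n(\cD)$ be the largest of their levels. Angle brackets denote the average over $n$.

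\begin{lemma}\label{le:rc}
Suppose there is an $\epsilon>0$ such that
\begin{equation}\label{eq:slack}
r(\cD)+\epsilon\le\langle\ell_n(\cD)-\varphi_n\rangle
\end{equation}
for every receiver, every state of cost at most $d$, and every error pattern. Then $d$ is achievable.
\end{lemma}
\begin{IEEEproof}
Repeat the sequence $(\tau_n)$ so that $N\ge d/\epsilon$. Define
\[
u=\Big(-\frac{\log|h_{ii}|^2}{\log\rho}\Big)^+,
\]
and define $v_j$ likewise. These variables are independent, and each exceeds $x\ge0$ with probability at most $\rho^{-x}$. Hence the cost exceeds $d$ with probability $\dotleq\rho^{-d}$. The probability that some $|h_{ji}|^2$ exceeds $1/\kappa$ decays faster than any power of $\rho$.

Fix a channel outside these two events. Over the ensemble, the noise plus the private interference has independent Gaussian entries, with variances $\sigma_n^2\le K\rho^{\varphi_n}$. The decoder minimizes the squared distance weighted by $\sigma_n^{-2}$.

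Consider a competing tuple that differs from the transmitted one exactly in the codebooks of $\cD$. The difference of the two received signals is independent of the noise and the private interference. Its entries are independent $\CN(0,2s_n)$ with $s_n\ge\kappa\rho^{\ell_n(\cD)}$. By the Chernoff bound, the competitor wins with probability at most
\[
\prod_{n=1}^N\Big(1+\frac{s_n}{2\sigma_n^2}\Big)^{-1}\dotleq\rho^{-N\langle\ell_n(\cD)-\varphi_n\rangle},
\]
uniformly in the channel. There are $\dotleq\rho^{Nr(\cD)}$ such competitors. By \eqref{eq:slack}, the conditional error probability is $\dotleq\rho^{-N\epsilon}\le\rho^{-d}$.

Finally, an entry of a transmitted word has modulus above $1$ with probability at most $e^{-1/(2\kappa)}$. There are only polynomially many words, so all of them meet the power constraint with probability tending to $1$. By Markov's inequality, some admissible code has $P(E)\dotleq\rho^{-d}$.
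\end{IEEEproof}

For a nonempty set $S$ of users, put $r_S=\sum_{j\in S}r_j$. For $m\ge1$, put
\[
G_m(x)=(1-x)^++(m-1)(\alpha-x)^+ .
\]

\begin{theorem}\label{th:jd}
For every $\alpha$, joint decoding of public messages gives
\begin{equation}\label{eq:jd}
d^*(\br)\ge\min_{S\neq\emptyset}G_{|S|}(r_S).
\end{equation}
In particular, for $0<d<1$,
\begin{equation}\label{eq:jdsym}
r^*(d)\ge\min\Big\{1-d,\ \frac{1+L\alpha-d}{K^2}\Big\}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
Use no private codewords, and let $d$ be smaller than the right side of \eqref{eq:jd}. An error pattern at receiver $i$ is a set $S\ni i$. If its level is $x$, then $u\ge(1-x)^+$ and $v_j\ge(\alpha-x)^+$ for $j\in S\setminus\{i\}$. A state of cost at most $d$ therefore has $G_{|S|}(x)\le d$. Since $G_{|S|}$ is nonincreasing and $K$-Lipschitz,
\[
x\ge r_S+\big(G_{|S|}(r_S)-d\big)/K .
\]
Lemma~\ref{le:rc} now gives \eqref{eq:jd}.

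For equal rates, $G_m(mr)\ge1-\alpha+m\alpha-m^2r$. This lower bound is concave in $m$. If $r$ is less than the right side of \eqref{eq:jdsym}, it exceeds $d$ at $m=1$ and at $m=K$, and hence for all $m$ in between.
\end{IEEEproof}

\section{Achievable DMT of Han--Kobayashi Schemes with Two Power Splits}
For $\alpha<1$ and a target diversity gain $d\in(0,1)$, define
\begin{equation}\label{eq:pq}
p=1-\alpha-d,\qquad q=\alpha-p,\qquad \tau=\frac{q}{K+1}.
\end{equation}
Here $p$ is the rate that a private codeword can carry when the direct link has faded by $d$. The quantity $q$ is the room that then remains for the interfering public codewords.

\begin{theorem}\label{th:hk}
Let $K\ge3$. If $p>0$, then $r^*(d)\ge p$. If $0<p<\alpha$, then $r^*(d)\ge p+\max\{c_1,c_2\}$, where
\begin{equation}\label{eq:c12}
c_1=\min\Big\{\frac\alpha K,\ \frac{q-\min\{d/L,\,q/K\}}{L}\Big\},\qquad
c_2=\min\Big\{\frac{\alpha-\tau/K}{K},\ \frac{q-\tau}{L}\Big\}.
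\end{equation}
\end{theorem}
\begin{IEEEproof}
Use private rate $p-\epsilon$ and public rate $c-\epsilon$, with $\epsilon$ small. In a state of cost at most $d$,
\begin{equation}\label{eq:own}
1-u\ge\alpha+p+\textstyle\sum_jv_j .
\end{equation}
Also $\varphi_n\le\tau_n$. We go through the error patterns.

\emph{The own private codebook alone.} By \eqref{eq:own}, $\ell_n-\varphi_n\ge p$, so \eqref{eq:slack} holds. Omitting the public codebooks proves the first claim.

\emph{Patterns containing the own public codebook.} The rate is at most $p+Kc-\epsilon$ and the level is at least $\alpha+p$. It suffices that
\begin{equation}\label{eq:A}
Kc\le\alpha-\langle\tau_n\rangle .
\end{equation}

\emph{The own private codebook and $m\ge1$ interfering public codebooks.} The rate is at most $p+mc-\epsilon$. Let $v$ be the smallest $v_j$ among these $m$ users, so that $v\le d/m$. By \eqref{eq:own} and $\alpha=p+q$,
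\[
\ell_n-\varphi_n\ge p+\max\{mv+\tau_n,\ q-v\}-\varphi_n .
\]
If $m<L$, we use $\varphi_n\le\tau_n$ and
\[
\max\{mv,\ q-\tau_n-v\}\ge\frac{m}{m+1}(q-\tau_n).
\]
Since $m+1\le L$, it suffices that
\begin{equation}\label{eq:B}
Lc\le q-\langle\tau_n\rangle .
\end{equation}
If $m=L$, then $\varphi_n=(\tau_n-v)^+$, and it suffices that
\begin{equation}\label{eq:C}
Lc\le\big\langle\max\{Lv+\tau_n,\ q-v\}-(\tau_n-v)^+\big\rangle\qquad\text{for }0\le v\le d/L .
\end{equation}

First take $\tau_n=0$ in all slots. The right side of \eqref{eq:C} is at least $q-d/L$ and at least $Lq/K$. Thus $c=c_1$ satisfies \eqref{eq:A}--\eqref{eq:C}.

Next take $\tau_n=\tau$ in a fraction $1/K$ of the slots, and $\tau_n=0$ in the others. If $v\le\tau$, every term in \eqref{eq:C} is at least $q-\tau$. If $v\ge\tau$, the average is at least
\[
\frac1K(Lv+\tau)+\frac LK(q-v)=\frac{\tau+Lq}{K}=K\tau=q-\tau ,
\]
where we used $q=(K+1)\tau$. Since $\langle\tau_n\rangle=\tau/K$, the choice $c=c_2$ satisfies \eqref{eq:A}--\eqref{eq:C}. Apply Lemma~\ref{le:rc} and let $\epsilon\to0$.
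\end{IEEEproof}

\subsubsection*{Discussion}
The harmful states include those in which all interferers fade together, so that their public codewords become hard to decode. The second scheme raises the private power to protect against these states. Because all users raise it in the same slots, the resulting loss is paid once and not $L$ times.

\section{DMT-Optimality}
We first prove the inequality that limits alignment. We then derive four properties that every good code must have, and apply them for $\alpha\ge1$ and for $\alpha<1$.

\subsection{Mutual information of a generic linear combination}\label{sec:kakeya}
For a function $f$ on $\mathbb R^m$ and a direction $\omega\in\mathbb S^{m-1}$, let $f^*_\delta(\omega)$ be the supremum of the averages of $|f|$ over all tubes of length $1$ and radius $\delta$ parallel to $\omega$.

\begin{theorem}[Kakeya maximal inequality; cited]\label{th:kakeya}
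For every $m\ge2$ and $\epsilon>0$ there is a constant $C$ such that, for all $f$ and $0<\delta<1$,
\[
\|f^*_\delta\|_{L^m(\mathbb S^{m-1})}\le C\delta^{-\epsilon}\|f\|_{L^m(\mathbb R^m)} .
\]
\end{theorem}

This is the Kakeya maximal conjecture of Bourgain \cite{Bou}. It follows from Sogge's local smoothing conjecture \cite{Sog} by known implications; see Tao \cite{Tao}. A 2026 manuscript of OpenAI \cite{OAI} proves the local smoothing conjecture in every dimension, as reported in \cite{Kul}. That manuscript is recent, and we have not checked its proof. We use it only through Theorem~\ref{th:kakeya}, with $m=2N+1$ for codes of length $N$. A reader who prefers not to rely on it should read Theorem~\ref{th:strong}, and the outer bound of Theorem~\ref{th:weak} for $0\le p<\alpha$, as conditional on Theorem~\ref{th:kakeya}.

Viewing Kakeya problems as inequalities between the projections $Y+sX$ goes back to Bourgain and to Katz and Tao \cite{KT}; an entropy formulation appears in \cite{GR}. Related tools have been applied to ICs with transmit CSI in \cite{SB}. We need the following form.

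\begin{lemma}\label{le:entropy}
Fix $n\ge1$ and a compact interval $I$. Uniformly over all finitely supported random pairs $(X,Y)$ in $\mathbb R^n\times\mathbb R^n$ with $\|X\|\le R$,
\[
\int_I\Big(H(\fl X)-H(\fl{Y+sX})\Big)^+ds=o(\log R)\qquad\text{as }R\to\infty .
\]
\end{lemma}
\begin{IEEEproof}
Fix $\epsilon,\lambda>0$. Constants may depend on $n,I,\epsilon,\lambda$.

\emph{Step 1: a counting bound.} Let $E_s\subset\mathbb Z^n$ depend measurably on $s\in I$, with $|E_s|\le M$. Let $D$ be a set of pairs $(x,y)$ with $\|x\|\le R$ whose points $\fl x$ are distinct. Suppose that for each pair, the set $\{s\in I:\fl{y+sx}\in E_s\}$ has measure at least $\lambda$. We claim that
\begin{equation}\label{eq:count}
|D|\le CR^{\epsilon}M .
\end{equation}

Put $\delta=1/R$. At the cost of a factor $2^n$, we may assume that all $\fl x$ agree modulo $2$. The directions of the vectors $(1,\delta x)$ are then separated by a constant multiple of $\delta$. Define
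\[
E=\{(s,\delta z):\ s\in I,\ z\in\mathbb R^n\text{ is within $\ell^\infty$-distance $2$ of }E_s\}.
\]
This subset of $\mathbb R^{n+1}$ has volume $O(M\delta^n)$.

For $(x,y)\in D$, the slanted tube
\[
\{(s,z):\ s\in I,\ \|z-\delta(y+sx)\|\le\delta\}
\]
meets $E$ in volume at least a constant times $\delta^n$. It can be covered by $O(1)$ tubes of length $1$ and radius $O(\delta)$, in any prescribed direction within $\delta$ of its own. Hence the maximal function of $\mathbf 1_E$, at radius $O(\delta)$, is bounded below by a constant on $|D|$ disjoint caps, each of measure comparable to $\delta^n$. Theorem~\ref{th:kakeya} with exponent $\epsilon/(n+1)$ gives $|D|\delta^n\le C\delta^{-\epsilon}M\delta^n$, which is \eqref{eq:count}.

\emph{Step 2: entropy.} Let $\mu$ and $\nu_s$ be the laws of $\fl X$ and $\fl{Y+sX}$, and put
\[
\Lambda(s)=\log\frac{\nu_s(\fl{Y+sX})}{\mu(\fl X)} .
\]
Then $\E\Lambda(s)=H(\fl X)-H(\fl{Y+sX})$ and $\Lambda(s)\le\log(1/\mu(\fl X))$.

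The variable $\fl X$ takes $O(R^n)$ values. Those of probability at most $R^{-n-1}$ therefore contribute $O(R^{-1}\log R)$ to $\E\Lambda(s)^+$. Sort the remaining outcomes $(x,y)$ into $O(\log R)$ classes, where class $k$ is defined by $2^{-k-1}<\mu(\fl x)\le2^{-k}$. On these outcomes $\Lambda(s)\le(n+1)\log R$.

Call such an outcome \emph{bad} if $\Lambda(s)>2\epsilon\log R+1$ on a set of $s$ of measure at least $\lambda$. In class $k$, this inequality forces $\fl{y+sx}$ into
\[
E_s=\{z:\ \nu_s(z)>R^{2\epsilon}2^{-k}\},
\]
which has at most $2^kR^{-2\epsilon}$ elements. By \eqref{eq:count}, the bad outcomes of class $k$ involve at most $C2^kR^{-\epsilon}$ values of $\fl x$. Their probability is thus at most $CR^{-\epsilon}$. Summing over $k$, bad outcomes have probability $o(1)$. Hence
\[
\int_I\E\Lambda(s)^+ds\le\big(2\epsilon|I|+(n+1)\lambda+o(1)\big)\log R .
\]
Since $\epsilon$ and $\lambda$ are arbitrary, the lemma follows.
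\end{IEEEproof}

For a finitely supported random vector $W\in\mathbb C^N$ and an independent $Z\sim\CN(\mathbf 0,\mathbf I_N)$, define
\[
J(W)=\frac{I(W;W+Z)}{N\log\rho}=\frac{h(W+Z)-h(Z)}{N\log\rho}.
\]
We use four standard facts:
\begin{gather}
J(W)\le J(\sqrt sW)\le J(W)+\frac{\log s}{\log\rho}\qquad(s\ge1),\label{eq:J1}\\
J(W)\le\frac{\log(1+\E\|W\|^2/N)}{\log\rho},\label{eq:J2}\\
J(U+V+W)+J(W)\le J(U+W)+J(V+W)\qquad(U,V,W\text{ independent}),\label{eq:J3}\\
J(W)=\frac{H(\fl W)}{N\log\rho}+O\Big(\frac1{\log\rho}\Big).\label{eq:J4}
\end{gather}
In \eqref{eq:J1}, the first inequality is data processing, and the second follows from $h(W+Z/\sqrt s)\le h(W+Z)$. Inequality \eqref{eq:J2} is the Gaussian maximum entropy bound. Inequality \eqref{eq:J3}, due to Kaimanovich and Vershik \cite{KVer}, restates $I(U;U+V+W+Z)\le I(U;U+W+Z)$. For \eqref{eq:J4}, note that $I(W;W+Z\mid\fl W)\le N\log3$ and
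\[
H(\fl W\mid W+Z)\le H(\fl{W+Z}-\fl W)=O(N).
\]

\begin{lemma}\label{le:generic}
Fix $N$ and $B\ge1$, and let $g$ be uniform on the complex unit disc. Uniformly over all finitely supported $(U,V)$ with $\|U\|,\|V\|\le\rho^B$ and all complex $|g_0|\le1$,
\[
J(U+g_0V)\preceq\E_g\,J(U+gV).
\]
Here $J(U+gV)$ is evaluated for fixed $g$.
\end{lemma}
\begin{IEEEproof}
Put $X=U+g_0V$ and $Y_\theta=e^{\mathrm i\theta}V$. The unit disc lies in the disc of radius $2$ about $g_0$. In polar coordinates about $g_0$,
\[
J(X)-\E_gJ(U+gV)\le\frac1\pi\int_0^{2\pi}\!\!\int_0^2\big(J(X)-J(X+tY_\theta)\big)^+\,t\,dt\,d\theta .
\]
Fix $t_0\in(0,1)$. Since $J(X)=O(1)$ by \eqref{eq:J2}, the range $t<t_0$ contributes $O(t_0^2)$.

For $t\in[t_0,2]$, \eqref{eq:J1} gives $J(X+tY_\theta)=J(Y_\theta+X/t)+o(1)$. Substitute $s=1/t$, use \eqref{eq:J4}, and apply Lemma~\ref{le:entropy} with $n=2N$, $R=2\rho^B$, and $I=[1/2,1/t_0]$. This range then contributes $o(1)$, uniformly in $\theta$. Let $t_0\to0$.
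\end{IEEEproof}

\subsection{Outer bound on DMT}
Fix a family of codes of length $N$ with rates $\br$ and $P(E)\dotleq\rho^{-d}$. Let $g_1,\dots,g_K$ be independent and uniform on the unit disc. For a set $S$ of users and levels $\ba=(a_j)_{j\in S}$, define
\[
F_S(\ba)=\E_g\,J\Big(\sum_{j\in S}\rho^{a_j/2}g_j\bx_j\Big),\qquad F_\emptyset=0 .
\]

\begin{lemma}\label{le:F}
The following hold for all fixed levels.
\begin{itemize}
\item[(F1)] $F_S(\ba)\preceq(\max_ja_j)^+$. Raising all levels by $t\ge0$ raises $F_S$ by at most $t$.
\item[(F2)] For disjoint $S,T,T'$, we have $F_{S\cup T\cup T'}+F_S\le F_{S\cup T}+F_{S\cup T'}$.
\item[(F3)] If $\ba\le\ba'$ coordinatewise, then $F_S(\ba)\preceq F_S(\ba')$. Raising one level by $t\ge0$ raises $F_S$ by at most $t+o(1)$.
\item[(F4)] Let $i\notin S$, $a_i\le1$, and $a_j\le\alpha$ for $j\in S$. If $(1-a_i)+\sum_{j\in S}(\alpha-a_j)<d$, then
\[
r_i+F_S\preceq F_{S\cup\{i\}} .
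\]
\end{itemize}
\end{lemma}
\begin{IEEEproof}
Properties (F1) and (F2) follow from \eqref{eq:J1}--\eqref{eq:J3}.

For (F3), change one level at a time, say that of user $j$. Condition on the other coefficients, and let $U$ be the sum of the other terms. Apply Lemma~\ref{le:generic} with $V=\rho^{a_j'/2}\bx_j$ and $g_0=\rho^{(a_j-a_j')/2}g_j$, and average. The second statement of (F3) follows by raising all the other levels as well and using (F1).

For (F4) we change measure, as in \cite{RV}. Give receiver $i$ the coefficients
\[
h_{ii}=\rho^{(a_i-1)/2}g_i,\qquad h_{ji}=\rho^{(a_j-\alpha)/2}g_j\quad(j\in S),
\]
and $h_{ji}=g_j$ for the remaining users. The Rayleigh density is at least $1/(\pi e)$ on the unit disc. The new law therefore has density at most $e^K\rho^{\gamma}$ relative to the true one, where $\gamma<d$ is the sum in (F4). So the error probability of receiver $i$ still tends to zero under the new law.

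By Fano's inequality, $\E_gI(\bx_i;\mathbf y_i)\ge(r_i-o(1))N\log\rho$. Removing the interferers outside $S$ can only increase this mutual information. After their removal it equals $(F_{S\cup\{i\}}-F_S)N\log\rho$.
\end{IEEEproof}

Only (F3) uses Theorem~\ref{th:kakeya}.

\subsection{The case $\alpha\ge1$}
\begin{theorem}\label{th:strong}
For $K\ge2$, $\alpha\ge1$, and all $\br$,
\[
d^*(\br)=\min_{S\ne\emptyset}\Big\{(1-r_S)^++(|S|-1)(\alpha-r_S)^+\Big\}.
\]
\end{theorem}
\begin{IEEEproof}
Achievability is Theorem~\ref{th:jd}. Suppose that some $d>G_{|S|}(r_S)$ is achievable. Choose $x\in(0,r_S)$ with $G_{|S|}(x)<d$. Put $a=\min\{1,x\}$ and $b=\min\{\alpha,x\}$, so that $a\le b$.

Let $i\in S$ and $T\subseteq S\setminus\{i\}$. Place user $i$ at level $a$ and the users of $T$ at level $b$. The sum in (F4) is at most $G_{|S|}(x)$, so (F4) applies. By (F3) we may then raise user $i$ to level $b$. With all levels equal to $b$, this gives
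\[
r_i+F_T\preceq F_{T\cup\{i\}} .
\]
Adding the users of $S$ one at a time and using (F1), we get $r_S\preceq F_S\preceq b\le x$. This contradicts $x<r_S$.
\end{IEEEproof}

\subsection{The case $\alpha<1$}
Recall $p$, $q$, and $\tau$ from \eqref{eq:pq}. Put $w=\min\{d/L,\tau\}$ and
\[
\cI=\{d:\ 0<p<w\ \text{ and }\ p+d/L>\alpha/K\}.
\]

\begin{theorem}\label{th:weak}
Let $K\ge3$, $0<\alpha<1$, and $0<d<1$. If $d\notin\cI$, then
\begin{equation}\label{eq:main}
r^*(d)=\begin{cases}
p, & p\ge\alpha,\\[1mm]
p+\min\Big\{\dfrac\alpha K,\ \dfrac{q-w}{K-1}\Big\}, & 0<p<\alpha,\\[3mm]
\min\Big\{1-d,\ \dfrac{1+(K-1)\alpha-d}{K^2}\Big\}, & p\le0 .
\end{cases}
\end{equation}
The set $\cI$ is empty for $\alpha\ge2/3$. In general it is an interval of length at most $\alpha/(K+2)$. On $\cI$,
\[
p+\frac qK\le r^*(d)\le p+\frac\alpha K,
\]
and these two bounds differ by less than $\alpha/(K(K+2))$.
\end{theorem}
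\begin{IEEEproof}
Suppose that $d$ is achievable at the common rate $r$. We derive the outer bounds with $d$ replaced by a slightly smaller number, so that (F4) may be used when its sum equals $d$. The bounds are continuous in $d$, and so they hold at the original value.

Let $F(a_1,\dots,a_k)$ be the average of $F_S$ over all ways of assigning the levels $a_1,\dots,a_k$ to $k$ distinct users. The function $F$ is symmetric and inherits (F1)--(F4). We write $b^{[m]}$ for $m$ copies of the level $b$. By (F1) and (F2), deleting users at nonpositive levels lowers $F$ by at most $o(1)$.

\emph{Outer bound for $p<0$.} Properties (F4) and (F1) give $r\preceq F(1-d)\preceq1-d$.

Next put $b=(1+L\alpha-d)/K$. Then $0<b<\alpha$ and $(1-b)+L(\alpha-b)=d$. By (F4), $r+F(b^{[m]})\preceq F(b^{[m+1]})$ for $0\le m\le L$. Summing over $m$ gives $Kr\le b$.

\emph{Outer bound for $p\ge\alpha$.} Here $1-d=\alpha+p$ and $q\le0$. By (F4) and (F1),
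\[
r+F(\alpha)\preceq F(\alpha+p,\alpha)\le p+F(\alpha,q)\preceq p+F(\alpha).
\]
Hence $r\le p$. This is the two-user bound of \cite{ETW} for a faded direct link.

\emph{First outer bound for $0<p<\alpha$.} Put $c=r-p$. By (F4) and (F3), for $0\le m\le L$,
\[
r+F(\alpha^{[m]})\preceq F(\alpha+p,\alpha^{[m]})\preceq p+F(\alpha^{[m+1]}).
\]
Summing over $m$, as in \cite{DJ2}, gives $Kc\preceq F(\alpha^{[K]})\preceq\alpha$. Thus
\begin{equation}\label{eq:O1}
c\le\alpha/K .
\end{equation}
Letting $p\downarrow0$ also gives the outer bound in \eqref{eq:main} at $p=0$.

\emph{Second outer bound for $0<p<\alpha$.} Let
\[
v=\min\{d/L,\ \tau,\ p\},\qquad b=\alpha-v,\qquad \Delta=F(b^{[L]})-F(b^{[L-1]}).
\]
We first show that each interferer still contributes at least $c$ after all of them have faded to level $b$. We have
\begin{align*}
r+F(\alpha^{[L]})&\preceq F(\alpha+p,\alpha^{[L]})&&\text{by (F4)}\\
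&\le v+F(\alpha+p-v,\,b^{[L]})&&\text{by (F1)}\\
&\le v+F(\alpha+p-v,\,b^{[L-1]})+\Delta&&\text{by (F2)}\\
&\preceq p+F(\alpha,b^{[L-1]})+\Delta&&\text{by (F3), since }v\le p\\
&\preceq p+F(\alpha^{[L]})+\Delta&&\text{by (F3)}.
\end{align*}
Thus $c\preceq\Delta$. By (F2), the increments $F(b^{[m+1]})-F(b^{[m]})$ are nonincreasing in $m$. Therefore
\begin{equation}\label{eq:inc}
F(b)+(L-1)c\preceq F(b^{[L]}).
\end{equation}

Now place the desired user at level $a=1-d+Lv$ and all $L$ interferers at level $b$. Since $v\le d/L$, we have $a\le1$, and the sum in (F4) equals $d$. Since $(K+1)v\le q$, we have $a-b=p+Kv\le b$. Properties (F4), (F1), and (F3) give
\[
r+F(b^{[L]})\preceq F(a,b^{[L]})\le b+F(a-b,0^{[L]})\preceq b+F(b).
\]
Together with \eqref{eq:inc}, this yields $p+Lc\le\alpha-v$, that is,
\begin{equation}\label{eq:O2}
c\le\frac{q-\min\{w,p\}}{L}.
\end{equation}

\emph{Comparison with the inner bounds.} The cases $p\le0$ and $p\ge\alpha$ are matched by Theorems~\ref{th:jd} and~\ref{th:hk}, respectively. If $0<p<\alpha$ and $d\notin\cI$, one of the following holds.
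\begin{itemize}
\item $w=d/L\le p$. Since $w\le\tau<q/K$, we have $c_1=\min\{\alpha/K,(q-w)/L\}$. This matches \eqref{eq:O1} and \eqref{eq:O2}.
\item $w=\tau\le p$. Using $\alpha=p+(K+1)\tau$ and $K\ge3$,
\[
\alpha-\frac\tau K-\frac{K(q-\tau)}{L}=p-\tau\Big(\frac1K+\frac1L\Big)\ge0 .
\]
Hence $c_2=(q-\tau)/L\le\alpha/K$, which matches \eqref{eq:O2}.
\item $p+d/L\le\alpha/K$. Then $(q-w)/L\ge(q-d/L)/L\ge\alpha/K$. Hence $c_1=\alpha/K$, which matches \eqref{eq:O1}.
\end{itemize}
This proves \eqref{eq:main}.

\emph{The set $\cI$.} It is defined by linear inequalities in $d$, so it is an interval. On it, $p<\tau$ gives $0<p<\alpha/(K+2)$, which bounds its length. Also $p<d/L$ gives
\[
K(p+d/L)-2(p+d)=(K-2)(p-d/L)<0 .
\]
So $\alpha<K(p+d/L)<2(1-\alpha)$ on $\cI$, which forces $\alpha<2/3$. Finally, $c_1\ge q/K$ always holds, and this differs from the bound \eqref{eq:O1} by $p/K<\alpha/(K(K+2))$.
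\end{IEEEproof}

\begin{corollary}
Let $K\ge3$ and $2/3\le\alpha<1$. For $d\ge1-\alpha$, joint decoding is optimal. For $0<d\le1-\alpha$, HK coding with a single power split is optimal, and
\[
r^*(d)=\min\Big\{1-d-\frac{K-1}{K}\alpha,\ \ \frac{K-2-(K-3)\alpha}{K-1}-\frac{K^2-3K+3}{(K-1)^2}\,d\Big\}.
\]
\end{corollary}
\begin{IEEEproof}
For $0<d\le1-\alpha$ we have $0\le p<\alpha$ and $2(d+p)\le\alpha$. Hence $(K+1)d/L\le2d\le q$, so $w=d/L$ and the rate in \eqref{eq:main} is $p+c_1$. Substitute the definitions of $p$ and $q$.
\end{IEEEproof}

\begin{remark}
As $d\to0$, Theorems~\ref{th:strong} and~\ref{th:weak} give the five-piece curve of \cite{DJ2}. In the symmetric IC, keeping the channel constant over a codeword of any fixed length therefore brings no gain in generalized degrees of freedom.
\end{remark}

\section{Very Strong Interference}
For two users, \cite{AB} shows that interference with $\alpha\ge2$ costs nothing in terms of DMT. Theorem~\ref{th:strong} gives the exact threshold for any number of users.

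\begin{corollary}
Let $\alpha\ge1$. The interference-free tradeoff $d^*(\br)=\min_i(1-r_i)$ holds for all $\br\in(0,1]^K$ if and only if $\alpha\ge K$.
\end{corollary}
\begin{IEEEproof}
Let $\alpha\ge K$, $|S|\ge2$, and $i\in S$. Then $G_{|S|}(r_S)\ge\alpha-r_S\ge1-r_i$, so the minimum in Theorem~\ref{th:strong} is attained by a single user. If $\alpha<K$, take $r_i=\alpha/K$ for all $i$. The set of all users then gives $d^*=0<1-\alpha/K$.
\end{IEEEproof}

\section*{Numerical results}
The table lists the corner points $(d,r)$ of three equal-rate tradeoffs. The endpoints are limits. Consecutive points are joined by straight lines, except across the interval $\cI=(0.28,0.4)$ in the first row.
\begin{center}
\begin{tabular}{ccl}
$K$&$\alpha$&corner points $(d,r)$\\\hline
3&0.6&$(0,0.5),\ (0.2,0.35),\ (0.28,0.3);\ \ (0.4,0.2),\ (0.85,0.15),\ (1,0)$\\
4&0.7&$(0,13/30),\ (0.1875,0.2875),\ (0.3,0.175),\ (0.86,0.14),\ (1,0)$\\
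3&1.5&$(0,0.5),\ (0.6,0.4),\ (1,0)$
\end{tabular}
\end{center}
For example, with $K=3$, $\alpha=0.6$, and $d=0.2$, the optimal rate is $0.35$. Time division gives $(1-d)/K\approx0.267$, and private codewords alone give $p=0.2$.

\section{Conclusions}
Using the Kakeya maximal inequality, we determined the DMT of the symmetric $K$-user Rayleigh fading IC without transmit CSI for all rate tuples when $\alpha\ge1$, for equal rates when $2/3\le\alpha<1$, and for equal rates outside the interval $\cI$ when $\alpha<2/3$. The exact DMT on $\cI$ remains open, as does the case of unequal rates for $\alpha<1$. Our use of Theorem~\ref{th:kakeya} also requires a fixed block length, because its constant depends on the dimension. A version of Lemma~\ref{le:generic} that is uniform in $N$ would extend the converse to block lengths that grow with the SNR.

\end{document}
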